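\documentclass[11pt,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

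\title[Nielsen Realisation for Stability Conditions]{Failure of Nielsen Realisation for Stability Conditions: the case of dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite groups of autoequivalences acting on the Bridgeland stability conditions of a smooth complex projective variety. For a class of actions obtained from flops, we show that a fixed point exists exactly when the group acts on a projective small resolution. Our main theorem says that, in every dimension at least three, the subgroups admitting a fixed point can be any nonempty family closed under conjugation and passage to subgroups. This gives a negative answer to the Nielsen realisation problem of Fan and Lai, already for a group of order two.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{The Nielsen Realisation Problem}\hfill

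Let $V$ be a smooth projective variety over $\CC$ and let $\cD(V)$ be its bounded derived category of coherent sheaves. We write $\Stab(V)$ for the set of numerical stability conditions on $\cD(V)$ in the sense of Bridgeland \cite{Bri}; our conventions are given in \S\ref{SS-Stab}. This set is nonempty by a recent theorem of Li \cite{Li}, and it carries commuting actions of $\Aut\cD(V)$ and of $\CC$. The action of autoequivalences on stability conditions is often compared with the action of a mapping class group on Teichm\"uller space (see for example \cite{BS}). In the latter setting, Kerckhoff \cite{Ker} solved the Nielsen realisation problem by proving that every finite subgroup has a fixed point. Fan and Lai \cite{FL} raised the categorical version of the problem:
\begin{itemize}
\item[(N1)] Does every finite subgroup of $\Aut\cD(V)$ fix a point of $\Stab(V)$?
\item[(N2)] Does every finite subgroup of $\Aut\cD(V)/\ZZ[1]$ fix a point of $\Stab(V)/\CC$?
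\end{itemize}

A fixed point is the standing hypothesis in much of the work on finite groups of autoequivalences. It is needed by Macr\`i--Mehrotra--Stellari \cite{MMS} to induce a stability condition on an equivariant category, by Huybrechts \cite{Huy2} to relate symmetries of K3 categories to the Conway group, and by Beckmann--Oberdieck \cite{BeO} to describe fixed loci in moduli spaces.

The earlier results known to us are all positive. Fan and Lai produce fixed points for K3 surfaces of Picard number one, and they also treat curves, twisted abelian surfaces, generic twisted K3 surfaces, and standard autoequivalences of surfaces. In any dimension, Li's construction gives a fixed point for a finite group of automorphisms of $V$ (see Corollary \ref{Cor-geom}).

We show here that (N1) and (N2) both have a negative answer in every dimension at least three. We also determine how badly they can fail: apart from the obvious constraints, the collection of subgroups that have a fixed point is arbitrary.

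\subsection*{Flops and Finite Groups}\hfill

Let $Y$ be a projective threefold whose singular points are ordinary double points, or \textit{nodes}. We call $Y$ \textit{admissible} if it has a projective small resolution $X$, and if there is a morphism from $Y$ to an abelian variety such that every node is an isolated point of its fibre. Every small resolution $X'$ of such a $Y$ is a smooth complete variety, possibly not projective. By Bondal--Orlov \cite{BO}, it is derived equivalent to $X$.

Suppose that a finite group $G$ acts on $Y$, and that the action lifts to $X'$. To cover all dimensions at once, we fix an abelian variety $B$, possibly a point, with the trivial action of $G$. Conjugation by the flop equivalence $\mathbf{F}:\cD(X\times B)\rightarrow\cD(X'\times B)$ gives a homomorphism
$$
\rho:G\longrightarrow\Aut\cD(X\times B),\qquad g\longmapsto\mathbf{F}^{-1}\circ g_{\ast}\circ\mathbf{F}.
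$$
Thus $G$ acts on the derived category of a projective variety, even if it acts on no projective small resolution. As in Hironaka's example of a complete nonprojective threefold \cite[Appendix B, Example 3.4.1]{Har}, the sum of the translates of a curve in $X'$ can be numerically trivial. We will see that this is precisely the obstruction to a fixed point.

\subsection*{Main Results}\hfill

We begin with a constraint on central charges. In the local setting of a flopping contraction, and on the distinguished component of the space of stability conditions, it follows from the work of Toda \cite{Tod1}. To rule out fixed points, we need it for every stability condition on the complete variety.

\begin{ThmA}[Theorem \ref{Thm-charge}]\label{Thm-A}
Let $X'$ be a small resolution of an admissible threefold, and let $C\subset X'\times\{0\}$ be an exceptional curve. Then $Z(\cO_C(-1))\neq0$ for every $(Z,\cP)\in\Stab(X'\times B)$.
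\end{ThmA}

The second result decides (N1) for all the actions $\rho$ above. As in the classical problem, a fixed point exists if and only if the group can be realised geometrically.

\begin{ThmA}[Theorem \ref{Thm-crit}]\label{Thm-B}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] The group $\rho(G)$ fixes a point of $\Stab(X\times B)$.
\item[(ii)] For every exceptional curve $C\subset X'$, the cycle $\sum_{g\in G}gC$ is numerically nontrivial.
\item[(iii)] The action of $G$ on $Y$ lifts to some projective small resolution.
\item[(iv)] There is a smooth projective $G$-variety $V$ and an equivalence $\cD(X\times B)\cong\cD(V)$ carrying $\rho(g)$ to $g_{\ast}$ for all $g\in G$.
\end{itemize}
\end{ThmA}

Condition (ii) already fails in a simple example.

\begin{ThmA}[Theorem \ref{Thm-inv}]\label{Thm-C}
Let $A$ be an abelian fourfold. There is a smooth threefold $X\subset A\times\PP^1$, the complete intersection of two ample divisors, and an element of order two in $\Aut\cD(X)$ with no fixed point in $\Stab(X)$ or in $\Stab(X)/\CC$.
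\end{ThmA}

By a \textit{family} of subgroups of $G$ we mean a nonempty set of subgroups that is closed under conjugation and under passage to subgroups. For any action of $G$ on a nonempty set, the subgroups with a fixed point form a family. Our main theorem says that every family occurs.

\begin{ThmA}[Theorem \ref{Thm-main}]\label{Thm-D}
Let $G$ be a finite group, let $\mathcal{F}$ be a family of subgroups of $G$, and let $n\geq3$. There is a smooth projective variety $V$ of dimension $n$ and an embedding $G\hookrightarrow\Aut\cD(V)$ such that, for every subgroup $H\subset G$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $H$ belongs to $\mathcal{F}$.
\item[(ii)] $H$ fixes a point of $\Stab(V)$.
\item[(iii)] $H$ fixes a point of $\Stab(V)/\CC$.
\end{itemize}
\end{ThmA}

For instance, every finite group acts freely on the stability conditions of some threefold. Every nontrivial finite group also has an action without a fixed point in which all of its proper subgroups have one. We do not settle (N1) or (N2) for all surfaces, and we do not determine which of our groups preserve a connected component of a stability manifold.

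\subsection*{Plan of the article and outline of the proofs}\hfill

Section \ref{Sec-P} recalls the facts we need about stability conditions, nodal threefolds and flops. Li's theorem is used only to know that stability conditions exist and to produce fixed points. The proofs that fixed points do not exist are independent of it.

Section \ref{Sec-FC} proves Theorem \ref{Thm-A}. By an argument of Fu--Li--Zhao \cite{FLZ}, any stability condition restricts to the objects supported on $C$. If $Z(\cO_C(-1))=0$, the restriction has a heart of finite length with two simple objects, both of positive Euler characteristic. These objects come from a surface in which $C$ is a $(-2)$-curve, and the Euler form of that surface shows that their classes cannot generate the Grothendieck group. Theorems \ref{Thm-B} and \ref{Thm-C} are deduced in Section \ref{Sec-ISC}.

Section \ref{Sec-CG} does not involve derived categories. Using a Lefschetz theorem for class groups, we construct nodal threefolds whose exceptional curves satisfy prescribed numerical relations and no others. Section \ref{Sec-FS} combines this with Theorem \ref{Thm-B} to prove Theorem \ref{Thm-D}.

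\subsection*{Notations}\hfill

Varieties are integral, separated and defined over $\CC$. Functors between derived categories are derived. If $F\subset V$ is closed, then $\cD_F(V)\subset\cD(V)$ consists of the objects whose cohomology sheaves are set-theoretically supported on $F$. This category is unchanged when $V$ is replaced by an open neighbourhood of $F$. We put $\chi(E,E')=\sum_k(-1)^k\dim\Ext^k(E,E')$ and $\chi(E)=\chi(\cO_V,E)$. The Weil divisor class group of a normal variety $Y$ is $\Cl(Y)$.

\section{Preliminaries}\label{Sec-P}

\subsection{Stability Conditions}\label{SS-Stab}\hfill

Let $V$ be a smooth complete variety, and let $N(V)$ be the quotient of $K_0(\cD(V))$ by the kernel of the Euler form. A \textit{stability condition} on $V$ will mean a stability condition $\sigma=(Z,\cP)$ on $\cD(V)$ as in \cite{Bri}, such that $Z$ factors through a free quotient $\Lambda$ of $N(V)$ and the support property holds with respect to $\Lambda$. We allow $\Lambda$ to depend on $\sigma$, and write $\Stab(V)$ for the set of all such $\sigma$. A statement that $\Stab(V)$ contains no fixed point therefore applies to every choice of $\Lambda$, including $N(V)$ itself. An equivalence $\Phi$ sends $(Z,\cP)$ to $(Z\circ\Phi^{-1},\Phi(\cP))$.

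\begin{Lem}\label{Lem-C}
If an autoequivalence of finite order preserves the $\CC$-orbit of $\sigma$, then it fixes $\sigma$.
\end{Lem}
\begin{proof}
Suppose that $\Phi\sigma=\sigma\cdot z$ and $\Phi^m\cong\Id$ with $m>0$. The two actions commute, so $\sigma=\sigma\cdot mz$. As $\CC$ acts freely, we get $z=0$.
\end{proof}

A finite subgroup of $\Aut\cD(V)$ contains no nonzero shift. Hence a counterexample to (N1) is also a counterexample to (N2).

\begin{Thm}[{Polishchuk \cite[Theorem 3.5.1, Corollary 3.5.2]{Pol}}]\label{Thm-Pol}
Let $V$ be smooth and projective. Every stability condition on $V$ is fixed by $-\otimes L$ for all $L\in\Pic^0(V)$, and by $g_{\ast}$ for all $g\in\Aut^0(V)$.
\end{Thm}

We state Li's existence theorem in the form given by its proof, which obtains the stability condition by restriction from projective space.

\begin{Thm}[Li \cite{Li}]\label{Thm-Li}
Let $\iota:V\hookrightarrow\PP^N$ be a smooth closed subvariety. There is a stability condition $(Z,\cP)$ on $\PP^N$ such that $Z\circ\iota_{\ast}$ and the subcategories
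$$
\{E\in\cD(V)\mid\iota_{\ast}E\in\cP(\phi)\},\qquad\phi\in\mathbb{R},
$$
form a stability condition on $V$.
\end{Thm}

\begin{Cor}\label{Cor-geom}
A finite group acting on a smooth projective variety $V$ fixes a point of $\Stab(V)$.
\end{Cor}
\begin{proof}
Apply Theorem \ref{Thm-Li} to an equivariant embedding $\iota$. By Theorem \ref{Thm-Pol}, the stability condition on $\PP^N$ is fixed by $\PGL_{N+1}$. The induced one is therefore invariant.
\end{proof}

\subsection{Nodal Threefolds}\label{SS-Nodal}\hfill

A \textit{nodal threefold} is a projective threefold $Y$ whose singular set $\Sigma$ consists of nodes. For $s\in\Sigma$, the projectivised tangent cone $Q_s$ is a smooth quadric surface, and it is the exceptional divisor of the blow-up of $s$. An \textit{orientation} of $Y$ is a choice of one ruling of each $Q_s$. Contracting the lines of the chosen rulings gives an analytic small resolution $f:X'\rightarrow Y$, with exceptional curves $C_s\cong\PP^1$. This is a bijection between orientations and small resolutions. An automorphism of $Y$ lifts to $X'$ if and only if it preserves the orientation.

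Near $C_s$, the map $f$ is analytically the contraction of the zero section of $\cO_{\PP^1}(-1)^{\oplus2}$. In particular $\omega_{X'}=f^{\ast}\omega_Y$, and pulling back functions gives an isomorphism
\begin{equation}\label{eq-conormal}
\mathfrak{m}_s/\mathfrak{m}_s^2\cong H^0(C_s,N_{C_s/X'}^{\vee}),\qquad\text{where }N_{C_s/X'}^{\vee}\cong\cO(1)^{\oplus2}.
\end{equation}

Fix an orientation. For a Weil divisor $D$ on $Y$, let $d_s(D)$ be the degree on $C_s$ of its strict transform. This defines a homomorphism
$$
d=(d_s)_{s\in\Sigma}:\Cl(Y)\longrightarrow\ZZ^{\Sigma}.
$$
Changing the ruling at $s$ changes the sign of $d_s$. We use the following standard facts, all of which can be checked in the local model.
\begin{itemize}
\item[(a)] The divisor $D$ is Cartier at $s$ if and only if $d_s(D)=0$.
\item[(b)] Suppose that $D$ is a surface through $s$ which is smooth at $s$. Then $d_s(D)=1$ if the line $\PP(T_sD)\subset Q_s$ belongs to the chosen ruling, and $d_s(D)=-1$ otherwise.
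\item[(c)] The algebra $\bigoplus_{m\geq0}\cO_Y(mD)$ is finitely generated. Its relative $\Proj$, denoted by $Y_D$, is a projective variety. The map $Y_D\rightarrow Y$ is a small resolution over the nodes with $d_s(D)\neq0$ and an isomorphism elsewhere. The strict transform of $D$ is Cartier, relatively ample and relatively globally generated, and it has degree $|d_s(D)|$ on the curve over $s$ (compare \cite[Lemma 6.2]{KM}).
\end{itemize}

Thus $Y$ has a projective small resolution if and only if some $D$ satisfies $d_s(D)\neq0$ for all $s$. In that case every small resolution $X'$ is glued from Zariski open subsets of $Y_D$ and $Y_{-D}$. It is therefore a smooth complete variety, with $\Pic(X')=\Cl(Y)$.

\subsection{Flop Functors}\label{SS-Flop}\hfill

Assume that $Y$ has a projective small resolution $Y_D$, and let $X_1$ and $X_2$ be any two small resolutions. Blowing up the curves over the nodes at which the orientations differ gives a common variety $\hat{X}$. Let $B$ be an abelian variety and let $p_i:\hat{X}\times B\rightarrow X_i\times B$ be the induced maps. The \textit{flop functor} is
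$$
\mathbf{F}=p_{2\ast}p_1^{\ast}:\cD(X_1\times B)\longrightarrow\cD(X_2\times B).
$$

\begin{Lem}\label{Lem-flop}
The functor $\mathbf{F}$ is an equivalence. It identifies the subcategories of objects supported over any given point of $Y\times B$. If an automorphism $g$ of $Y$ lifts to both $X_1$ and $X_2$, then $\mathbf{F}\circ g_{\ast}\cong g_{\ast}\circ\mathbf{F}$.
\end{Lem}
\begin{proof}
For the projective varieties $Y_D$ and $Y_{-D}$, the functor is the product of the equivalence of \cite[Theorem 3.6]{BO} with the identity of $\cD(B)$. In general, $\mathbf{F}$ and its right adjoint commute with restriction over open subsets of $Y\times B$. We may therefore test the unit and counit over open subsets of $Y$ containing at most one node. There $\mathbf{F}$ is either the identity or the restriction of a flop functor between $Y_D$ and $Y_{-D}$. This proves the first two assertions. For the last one, note that $g$ lifts to $\hat{X}$ compatibly with both maps $p_i$.
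\end{proof}

\section{Objects Supported on a Flopping Curve}\label{Sec-FC}

\subsection{Fibres of a morphism to an abelian variety}\hfill

The next lemma is the argument by which Fu, Li and Zhao \cite{FLZ} study skyscraper sheaves on varieties with finite Albanese morphism. We include the proof, since our morphism is not finite.

\begin{Lem}\label{Lem-local}
Let $a:V\rightarrow A$ be a morphism from a smooth projective variety to an abelian variety, and let $F$ be a connected component of a fibre of $a$. For any $\sigma\in\Stab(V)$, the Harder--Narasimhan factors of an object of $\cD_F(V)$ lie in $\cD_F(V)$.
\end{Lem}
\begin{proof}
Let $E\in\cD_F(V)$ and $L\in\Pic^0(A)$. Since $a^{\ast}L$ is trivial near $F$, we have $E\otimes a^{\ast}L\cong E$. By Theorem \ref{Thm-Pol} and the uniqueness of the Harder--Narasimhan filtration, the same holds for each factor $E_i$. So $\mathcal{H}\otimes a^{\ast}L\cong\mathcal{H}$ for every cohomology sheaf $\mathcal{H}$ of $E_i$.

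Suppose that $a(\Supp\mathcal{H})$ is infinite. Choose a smooth projective curve $\Gamma$ and a morphism $\nu:\Gamma\rightarrow V$ with image in $\Supp\mathcal{H}$ such that $a\nu$ is not constant. The quotient of the underived pullback $\nu^{\ast}\mathcal{H}$ by its torsion is a vector bundle of some rank $r>0$, and it is isomorphic to its twist by $(a\nu)^{\ast}L$. Taking determinants, we find that $(a\nu)^{\ast}L^{\otimes r}$ is trivial for all $L$. As $\Pic^0(A)$ is divisible, the map $\Pic^0(A)\rightarrow\Pic^0(\Gamma)$ is zero. This is impossible, because its dual is the nonzero homomorphism from the Jacobian of $\Gamma$ to $A$ induced by $a\nu$.

Hence the whole filtration is supported on a finite union of fibres, which we write as a disjoint union of closed subsets $F\sqcup F'$. We have $\cD_{F\sqcup F'}(V)=\cD_F(V)\oplus\cD_{F'}(V)$, and a nonzero direct summand of a semistable object is semistable of the same phase. Projection to $\cD_{F'}(V)$ thus gives a Harder--Narasimhan filtration of the zero object. All of its factors vanish.
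\end{proof}

\subsection{Descent to a hypersurface}\hfill

We say that two objects $E_1$ and $E_2$ form a \textit{simple pair} if, for all $i,j\in\{1,2\}$,
$$
\Ext^k(E_i,E_j)=0\ \text{ for $k<0$},\qquad\dim\Hom(E_i,E_j)=\delta_{ij}.
$$
Passing to a hypersurface in order to study stable objects is an idea that appears in \cite{Tod2}. We need the following version.

\begin{Lem}\label{Lem-descent}
Let $V$ be a smooth variety, let $t:V\rightarrow\mathbb{A}^1$ be a smooth morphism, and let $\iota:T\hookrightarrow V$ be the fibre over $0$. Let $E_1,E_2\in\cD_T(V)$ be a simple pair. Then there is a simple pair $F_1,F_2\in\cD(T)$ with $E_i\cong\iota_{\ast}F_i$. Moreover, if $\Ext^{\bullet}_T(F_i,F_j)=0$, then $\Ext^{\bullet}_V(E_i,E_j)=0$.
\end{Lem}
\begin{proof}
Let $E$ be one of the $E_i$. Multiplication by $t$ is a scalar endomorphism of $E$ which is nilpotent on the cohomology sheaves, so it is zero. Represent $E$ by a bounded below complex $I$ of injective $\cO_V$-modules, and put
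$$
R=\tau_{\leq0}\Hom^{\bullet}_{\cO_V}(I,I).
$$
This is a dg algebra over $\CC[t]$. By our assumptions, the map $R\rightarrow H^0(R)=\CC[t]/(t)$ is a quasi-isomorphism of dg algebras over $\CC[t]$. Since $\cO_V$ is flat over $\CC[t]$, it induces a quasi-isomorphism of sheaves of dg $\cO_V$-algebras
$$
\mathcal{R}:=R\otimes_{\CC[t]}\cO_V\longrightarrow\iota_{\ast}\cO_T.
$$
Restriction of scalars along such a quasi-isomorphism is an equivalence between the derived categories of dg modules (see \cite[Chapter ``Differential Graded Sheaves'']{SP}). The complex $I$ is a dg $\mathcal{R}$-module. It is therefore isomorphic, in the derived category of $\cO_V$-modules, to $\iota_{\ast}F$ for a complex $F$ of $\cO_T$-modules. The cohomology sheaves of $F$ are those of $E$, so $F\in\cD(T)$.

The normal bundle of $T$ is trivial, so there is an exact triangle $F_i[1]\rightarrow\iota^{\ast}\iota_{\ast}F_i\rightarrow F_i$ (see \cite[Corollary 11.4]{Huy1}). By adjunction it gives exact sequences
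\begin{equation}\label{eq-les}
\Ext^{k-2}_T(F_i,F_j)\longrightarrow\Ext^k_T(F_i,F_j)\longrightarrow\Ext^k_V(E_i,E_j)\longrightarrow\Ext^{k-1}_T(F_i,F_j).
\end{equation}
The groups $\Ext^k_T(F_i,F_j)$ vanish for $k\ll0$. By induction on $k$, they vanish for all $k<0$, and $\Hom_T(F_i,F_j)$ injects into $\Hom_V(E_i,E_j)$. As $F_i\neq0$, the pair $F_1,F_2$ is simple. The last assertion also follows from (\ref{eq-les}).
\end{proof}

\subsection{The central charge of a flopping curve}\hfill

Let $Y$ be an admissible threefold, $X'$ a small resolution, and $B$ an abelian variety. Put $V=X'\times B$, and let $C=C_s\times\{0\}$ for some node $s$. Fix a point $x\in C$. By d\'evissage,
\begin{equation}\label{eq-K0}
K_0(\cD_C(V))=\ZZ[\cO_C(-1)]\oplus\ZZ[\cO_x].
\end{equation}
The coefficient of $[\cO_x]$ in the class of an object $E$ is $\chi(E)$.

\begin{Prop}\label{Prop-heart}
There is no bounded t-structure on $\cD_C(V)$ such that $\chi(E)>0$ for every nonzero object $E$ of its heart.
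\end{Prop}
\begin{proof}
Suppose that $\mathcal{A}$ is such a heart. Since $\chi$ is additive and takes positive integer values on nonzero objects, $\mathcal{A}$ has finite length. The classes of its simple objects form a basis of $K_0(\mathcal{A})=K_0(\cD_C(V))$. By (\ref{eq-K0}), there are exactly two simple objects $E_1$ and $E_2$ up to isomorphism, and they form a simple pair. Write
$$
[E_i]=a_i[\cO_C(-1)]+b_i[\cO_x].
$$
Then
\begin{equation}\label{eq-basis}
b_1>0,\qquad b_2>0,\qquad|a_1b_2-a_2b_1|=1.
\end{equation}

We now cut $V$ down to a surface. A general section of $\cO_{\PP^1}(1)^{\oplus2}$ vanishes nowhere. By (\ref{eq-conormal}), there is a function on $Y$, defined near $s$ and vanishing at $s$, whose pullback $t_1$ has nonzero differential at every point of $C_s$. Let $t_2,\ldots,t_m$ be local coordinates on $B$ at $0$. Replace $V$ by an open neighbourhood of $C$ on which $\omega_V$ is trivial and $(t_1,\ldots,t_m)$ is a smooth morphism to $\mathbb{A}^m$. The fibre $T$ over $0$ is a smooth surface containing $C$, and $\omega_T$ is trivial. By adjunction, $C^2=-2$ on $T$.

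Applying Lemma \ref{Lem-descent} to $t_1,\ldots,t_m$ in turn, we obtain a simple pair $F_1,F_2\in\cD_C(T)$ whose direct images are $E_1$ and $E_2$. Their classes have the same coefficients $a_i$ and $b_i$. Serre duality for objects with proper support gives
$$
\Ext^k_T(F_1,F_2)\cong\Ext^{2-k}_T(F_2,F_1)^{\vee},
$$
so these groups vanish for $k\neq1$. On $\cD_C(T)$, the class $[\cO_x]$ lies in the kernel of the Euler form, and $\chi(\cO_C(-1),\cO_C(-1))=-C^2=2$. Hence
\begin{equation}\label{eq-euler}
2a_1a_2=\chi(F_1,F_2)=-\dim\Ext^1_T(F_1,F_2).
\end{equation}

Suppose that this number is zero. Then all $\Ext$ groups between $F_1$ and $F_2$ vanish, in both directions. By Lemma \ref{Lem-descent}, the same is true for $E_1$ and $E_2$. Every object of $\cD_C(V)$ is an iterated extension of shifts of $E_1$ and $E_2$, so $\cD_C(V)$ is the direct sum of the two triangulated subcategories that they generate. The objects $\cO_C$ and $\cO_x$ are indecomposable and $\Hom(\cO_C,\cO_x)\neq0$, so they lie in the same summand. Their classes are then multiples of one $[E_i]$, which contradicts (\ref{eq-K0}).

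Thus $a_1a_2<0$ by (\ref{eq-euler}). It follows that $|a_1b_2-a_2b_1|=|a_1|b_2+|a_2|b_1\geq2$, contrary to (\ref{eq-basis}).
\end{proof}

\begin{Thm}\label{Thm-charge}
We have $Z(\cO_C(-1))\neq0$ for every $\sigma=(Z,\cP)\in\Stab(X'\times B)$.
\end{Thm}
\begin{proof}
Let $X$ be a projective small resolution of $Y$, and let $Y\rightarrow A$ be a morphism as in the definition of admissibility. The curve over $(s,0)$ is a connected component of a fibre of $X\times B\rightarrow A\times B$. We transport $\sigma$ to $X\times B$ by Lemma \ref{Lem-flop} and apply Lemma \ref{Lem-local}. This shows that $\cD_C(V)$ contains the Harder--Narasimhan factors of all its objects.

Suppose that $Z(\cO_C(-1))=0$. Then $Z(E)=\chi(E)Z(\cO_x)$ for all $E\in\cD_C(V)$. This category contains a nonzero semistable object, so $Z(\cO_x)\neq0$. Choose $\phi\in\mathbb{R}$ with $Z(\cO_x)\in\mathbb{R}_{>0}e^{i\pi\phi}$. Every semistable object of $\cD_C(V)$ has phase in $\phi+\ZZ$. Hence $\cP(\phi)\cap\cD_C(V)$ is the heart of a bounded t-structure on $\cD_C(V)$. Its nonzero objects satisfy $\chi(E)>0$, which contradicts Proposition \ref{Prop-heart}.
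\end{proof}

\section{Invariant Stability Conditions}\label{Sec-ISC}

\subsection{A criterion for fixed points}\label{SS-crit}\hfill

Let $Y$ be an admissible threefold with a projective small resolution $X$. Let $G$ be a finite group acting on $Y$, and let $X'$ be a small resolution to which the action lifts. We give $Y$ the orientation corresponding to $X'$. Let $\mathbf{F}:\cD(X\times B)\rightarrow\cD(X'\times B)$ be the flop functor, and put $\rho(g)=\mathbf{F}^{-1}\circ g_{\ast}\circ\mathbf{F}$.

Away from the exceptional curves, $\rho(g)$ sends the skyscraper sheaf at a point $x$ to the one at $gx$. So $\rho$ is injective whenever $G$ acts faithfully on $Y$.

\begin{Thm}\label{Thm-crit}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] The group $\rho(G)$ fixes a point of $\Stab(X\times B)$.
\item[(ii)] For every node $s$, the cycle $\sum_{g\in G}gC_s$ on $X'$ is numerically nontrivial; that is, the homomorphism $\sum_{g\in G}d_{gs}:\Cl(Y)\rightarrow\ZZ$ is nonzero.
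\item[(iii)] The action of $G$ on $Y$ lifts to some projective small resolution.
\item[(iv)] There is a smooth projective $G$-variety $V$ and an equivalence $\cD(X\times B)\cong\cD(V)$ carrying $\rho(g)$ to $g_{\ast}$ for all $g\in G$.
\end{itemize}
\end{Thm}
\begin{proof}
(i) $\Rightarrow$ (ii). Applying $\mathbf{F}$, we obtain a stability condition $(Z,\cP)$ on $X'\times B$ fixed by every $g_{\ast}$. Let $C=C_s\times\{0\}$. For any $E\in\cD(X'\times B)$, Riemann--Roch on $\PP^1$ gives
$$
\sum_{g\in G}\chi(E,\cO_{gC}(-1))=-\sum_{g\in G}\deg(\det E|_{gC}).
$$
If $\sum_g gC_s$ is numerically trivial, then the class $\sum_g[\cO_{gC}(-1)]$ is therefore zero in $N(X'\times B)$. Since $\cO_{gC}(-1)=g_{\ast}\cO_C(-1)$ and $Z$ is invariant, we get $|G|\cdot Z(\cO_C(-1))=0$. This contradicts Theorem \ref{Thm-charge}.

(ii) $\Rightarrow$ (iii). There are finitely many homomorphisms $\sum_gd_{gs}$, all nonzero, so we can choose a Weil divisor $D$ on which none of them vanishes. The divisor $D'=\sum_gg^{-1}D$ is $G$-invariant. As the orientation is invariant, we have $d_s(D')=\sum_gd_{gs}(D)\neq0$ for every $s$. By \S\ref{SS-Nodal} (c), the variety $Y_{D'}$ is a projective small resolution, and $G$ acts on it.

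(iii) $\Rightarrow$ (iv). Let $X''$ be such a resolution, and take $V=X''\times B$. By Lemma \ref{Lem-flop}, the flop functor $\cD(X'\times B)\rightarrow\cD(V)$ commutes with every $g_{\ast}$. Its composition with $\mathbf{F}$ is the required equivalence.

(iv) $\Rightarrow$ (i). This follows from Corollary \ref{Cor-geom}.
\end{proof}

\begin{Rem}
The group $\rho(G)$ always preserves a bounded t-structure with noetherian heart, namely the one coming from the coherent sheaves on $X'\times B$. The obstruction above is therefore not visible at the level of t-structures.
\end{Rem}

\subsection{An involution without fixed points}\hfill

Let $A$ be an abelian fourfold and let $g$ be the translation by a point of order two. Let $L$ be the pullback of a line bundle on $A/\langle g\rangle$, chosen so ample that both eigenspaces $H^0(A,L)^{\pm}$ are base point free. Take general sections $p,v,w\in H^0(A,L)^+$ and $q\in H^0(A,L)^-$. Put $u=p+q$ and $u'=p-q$, so that $g$ exchanges $u$ and $u'$. Define
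\begin{align*}
Y&=\{uu'-vw=0\}\subset A,\\
X&=\{\lambda u+\mu v=\lambda w+\mu u'=0\}\subset A\times\PP^1,
\end{align*}
where $[\lambda:\mu]$ are the coordinates on $\PP^1$.

\begin{Thm}\label{Thm-inv}
The variety $X$ is a smooth projective threefold. There is an element of order two in $\Aut\cD(X)$ with no fixed point in $\Stab(X)$ or in $\Stab(X)/\CC$.
\end{Thm}
\begin{proof}
The quadruples $(p,q,v,w)$ as above generate $L^{\oplus4}$. By generic smoothness, a general one is transverse to the zero section and to the smooth locus of the fibrewise cone $p^2-q^2=vw$. Hence the singular set $\Sigma$ of $Y$ is the set of common zeros of $u,u',v,w$. It is finite and nonempty, and these four sections give local coordinates at each of its points. The ample divisor $Y$ is connected and normal, so it is a nodal threefold. The projection $X\rightarrow Y$ is a projective small resolution, with exceptional curves $\{s\}\times\PP^1$. In particular, $Y$ is admissible. The involution $g$ acts freely on $Y$.

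We first give $Y$ the orientation corresponding to $X$. The threefold $X$ is the zero locus of a section of the ample bundle $(L\boxtimes\cO(1))^{\oplus2}$. By the Lefschetz theorem \cite[Theorem 7.1.1]{Laz}, the restriction $H^2(A\times\PP^1,\ZZ)\rightarrow H^2(X,\ZZ)$ is an isomorphism. Hence the homomorphism $d_s$ does not depend on $s$.

The divisors $D=\{u=v=0\}$ and $gD=\{u'=v=0\}$ pass through every node and are smooth there. Their sum is the Cartier divisor $\{v=0\}$. By \S\ref{SS-Nodal} (a) and (b),
$$
d_{gs}(gD)=-d_{gs}(D)=-d_s(D)\neq0.
$$
Thus $g$ sends the chosen ruling at $s$ to the other ruling at $gs$.

Now change the ruling at exactly one point of each $g$-orbit in $\Sigma$. The new orientation is invariant, so $g$ lifts to the corresponding small resolution $X'$. For this orientation we have $d_s+d_{gs}=0$ for every $s$. By Theorem \ref{Thm-crit}, with $B$ a point, the involution $\rho(g)$ fixes no stability condition on $X$. By Lemma \ref{Lem-C}, it fixes no point of $\Stab(X)/\CC$ either.
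\end{proof}

\section{Class Groups of Nodal Threefolds}\label{Sec-CG}

\subsection{Hypersurfaces containing given surfaces}\hfill

We control the class group of a hypersurface by choosing it to be general among those with a given base locus. For surfaces in $\PP^3$, this method is developed in \cite{BN}. Our tool is the following theorem.

\begin{Thm}[{Ravindra--Srinivas \cite[Theorem 1]{RS}}]\label{Thm-RS}
Let $\tilde{W}$ be a normal projective variety of dimension at least four, and let $\tilde{Y}$ be a general member of a base point free linear system of ample divisors on $\tilde{W}$. Then the restriction $\Cl(\tilde{W})\rightarrow\Cl(\tilde{Y})$ is an isomorphism.
\end{Thm}

Let $G$ be a finite group. Since $G$ is a quotient of a surface group, it acts freely on some smooth projective curve $\Gamma$ of genus at least two. Put $W=\Gamma^4$, with the diagonal action. This is a smooth projective fourfold with a free action of $G$, and it embeds in an abelian variety. Fix a finite $G$-stable subset $\Sigma\subset W$.

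A \textit{configuration} consists of the following data.
\begin{itemize}
\item[(1)] For each $s\in\Sigma$, an element $f_s\in\mathfrak{m}_s^2\subset\cO_{W,s}$ whose quadratic part defines a smooth quadric $Q_s\subset\PP(T_sW)$. We require that $G$ permute the ideals $(f_s)$.
\item[(2)] A $G$-invariant choice of a ruling of each $Q_s$.
\item[(3)] A finite $G$-stable set $\mathcal{S}$ of irreducible closed surfaces in $W$, each meeting $\Sigma$. If $S\in\mathcal{S}$ and $s\in S\cap\Sigma$, we require that $S$ be smooth at $s$ and that $f_s$ vanish on $S$ near $s$.
\end{itemize}
For $S\in\mathcal{S}$, define $d(S)\in\ZZ^{\Sigma}$ as follows. Its entry at $s$ is $0$ if $s\notin S$. Otherwise it is $1$ or $-1$, according to whether or not $\PP(T_sS)$ belongs to the chosen ruling.

\begin{Lem}\label{Lem-hyp}
For every configuration there is a nodal threefold $Y$ with a free action of $G$, and an equivariant morphism $Y\rightarrow W$, with the following properties.
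\begin{itemize}
\item[(i)] Over a neighbourhood of $\Sigma$, the morphism is a closed immersion. It identifies the singular set of $Y$ with $\Sigma$, and the projectivised tangent cone at $s$ with $Q_s$.
\item[(ii)] For the orientation given by \textup{(2)}, the image of $d:\Cl(Y)\rightarrow\ZZ^{\Sigma}$ is generated by the vectors $d(S)$ with $S\in\mathcal{S}$.
\end{itemize}
\end{Lem}
\begin{proof}
Let $\mathcal{J}\subset\cO_W$ be the ideal of functions that vanish on every $S\in\mathcal{S}$ and whose germ at each $s\in\Sigma$ lies in $(f_s)+\mathfrak{m}_s^3$. Its zero set is $\Delta=\Sigma\cup\bigcup_{S\in\mathcal{S}}S$, and
\begin{equation}\label{eq-J}
f_s\in\mathcal{J}_s\subset\CC f_s+\mathfrak{m}_s^3.
\end{equation}
The ideal $\mathcal{J}$ is $G$-stable, so it descends along the \'etale covering $W\rightarrow W/G$. Let $\pi:\tilde{W}\rightarrow W$ be the normalised blow-up of $\mathcal{J}$. If $L$ is the pullback of a sufficiently ample line bundle on $W/G$, then $\mathcal{J}\otimes L$ is generated by its invariant sections, and the line bundle $\mathcal{J}\cO_{\tilde{W}}\otimes\pi^{\ast}L$ is ample. These sections therefore define a base point free linear system of ample divisors on $\tilde{W}$.

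Take a general invariant section. Let $Y_0\subset W$ be its zero divisor and let $\tilde{Y}\subset\tilde{W}$ be the corresponding member of the linear system. By Bertini's theorem, $\tilde{Y}$ is normal and irreducible, and $Y^{\circ}:=Y_0\setminus\Delta$ is a smooth open subset of $\tilde{Y}$. Since $\dim\Delta\leq2$, the hypersurface $Y_0$ is integral. It is $G$-stable and contains $\Delta$. By (\ref{eq-J}), it has a node with projectivised tangent cone $Q_s$ at every $s\in\Sigma$.

The other singular points of $Y_0$ form a closed subset disjoint from $\Sigma$. Resolving them equivariantly, we obtain a projective birational morphism $Y\rightarrow Y_0$ which is an isomorphism over $Y^{\circ}$ and over a neighbourhood of $\Sigma$. Then $Y$ satisfies (i).

By Theorem \ref{Thm-RS}, the composition $\Cl(\tilde{W})\rightarrow\Cl(\tilde{Y})\rightarrow\Cl(Y^{\circ})$ is surjective. It factors through $\Cl(W\setminus\Delta)=\Pic(W)$. Hence $\Cl(Y)$ is generated by Cartier classes pulled back from $W$ and by the prime divisors of $Y$ lying over $\Delta$. The map $d$ vanishes on Cartier classes and on prime divisors that miss $\Sigma$. The remaining generators are exactly the strict transforms of the surfaces $S\in\mathcal{S}$. By \S\ref{SS-Nodal} (b), their images under $d$ are the vectors $d(S)$. This proves (ii).
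\end{proof}

\subsection{Prescribing the relations between exceptional curves}\hfill

\begin{Lem}\label{Lem-prime}
Let $D$ be a Weil divisor on an oriented nodal threefold $Y$, with $d_s(D)\in\{-1,0,1\}$ for every node $s$. There is a smooth irreducible surface $S\subset Y$ with $d(S)=d(D)$ which contains exactly the nodes at which $d_s(D)\neq0$.
\end{Lem}
\begin{proof}
Consider $f:Y_D\rightarrow Y$. By \S\ref{SS-Nodal} (c), the strict transform of $D$ becomes ample and base point free after adding the pullback of a sufficiently ample Cartier divisor on $Y$. Let $\hat{S}$ be a general member of the resulting linear system. It is smooth and irreducible, it misses the singular points of $Y_D$, and it contains no exceptional curve. Having degree one on each exceptional curve, it meets that curve transversally at a single point.

By (\ref{eq-conormal}), the kernel of the differential of $f$ at a point of an exceptional curve is the tangent line to the curve. So $f|_{\hat{S}}$ is proper, injective and unramified, hence a closed immersion. We take $S=f(\hat{S})$.
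\end{proof}

We write $(e_s)_{s\in\Sigma}$ for the standard basis of $\ZZ^{\Sigma}$.

\begin{Prop}\label{Prop-realise}
Let $\Sigma$ be a finite set with a free action of $G$, together with a $G$-invariant partition into blocks of cardinality at least two. Let $M\subset\ZZ^{\Sigma}$ be the subgroup of vectors whose sum over each block is zero. There is an admissible threefold $Y$ with a free action of $G$, an equivariant identification of its singular set with $\Sigma$, and a $G$-invariant orientation, such that $d(\Cl(Y))=M$.
\end{Prop}
\begin{proof}
Embed $\Sigma$ equivariantly in $W$. We apply Lemma \ref{Lem-hyp} twice, first to make $d$ surjective and then to cut its image down to $M$.

For one point $s$ in each orbit, choose local coordinates $x_1,\ldots,x_4\in\cO_{W,s}$ such that the rational function $x_1$ is regular and nonzero at the other points of $\Sigma$. Put $f_s=x_1x_2-x_3x_4$, and let $S_s\subset W$ be the irreducible surface given near $s$ by $x_1=x_3=0$. Then $S_s\cap\Sigma=\{s\}$. Choose the ruling of $Q_s$ containing $\PP(T_sS_s)$. Since $G$ acts freely on $\Sigma$, translating these data gives a configuration with $d(S_s)=e_s$ for all $s$. Lemma \ref{Lem-hyp} yields an oriented nodal threefold $Y_1\rightarrow W$ with $d(\Cl(Y_1))=\ZZ^{\Sigma}$.

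For each ordered pair $(s,s')$ of distinct points in the same block, Lemma \ref{Lem-prime} gives a smooth irreducible surface in $Y_1$ whose image under $d$ is $e_s-e_{s'}$, and which contains no node other than $s$ and $s'$. Let $\mathcal{S}$ consist of the images in $W$ of these surfaces and of their $G$-translates. We now take for $f_s$ a local equation of $Y_1$ at $s$, and we keep the same rulings. By Lemma \ref{Lem-hyp} (i), this is again a configuration. Its vectors $d(S)$ are the differences $e_s-e_{s'}$ within blocks, and these generate $M$.

Let $Y$ be the nodal threefold given by Lemma \ref{Lem-hyp} for this second configuration. Then $d(\Cl(Y))=M$. Since every block has at least two elements, $M$ contains a vector with no zero entry. So $Y$ has a projective small resolution. Finally, $W$ embeds in an abelian variety and $Y\rightarrow W$ is a closed immersion over a neighbourhood of $\Sigma$. Hence $Y$ is admissible.
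\end{proof}

\section{Subgroups with a Fixed Point}\label{Sec-FS}

\subsection{Realisation of an arbitrary family}\hfill

Let $\mathcal{F}$ be a family of subgroups of a finite group $G$, and let $\mathcal{K}$ be the set of subgroups that do not belong to $\mathcal{F}$. Put $\Sigma=G\times\mathcal{K}$, with $G$ acting by left multiplication on the first factor. We partition $\Sigma$ into the blocks
$$
gK\times\{K\},\qquad g\in G,\ K\in\mathcal{K}.
$$
This partition is $G$-invariant. Every block has at least two elements, because the trivial subgroup belongs to $\mathcal{F}$. Let $M\subset\ZZ^{\Sigma}$ be as in Proposition \ref{Prop-realise}.

\begin{Lem}\label{Lem-comb}
A subgroup $H\subset G$ belongs to $\mathcal{F}$ if and only if, for every $s\in\Sigma$, the homomorphism
$$
M\longrightarrow\ZZ,\qquad m\longmapsto\sum_{h\in H}m_{hs}
$$
is nonzero.
\end{Lem}
\begin{proof}
Let $s=(g,K)$. The homomorphism vanishes on $M$ if and only if the orbit $Hs$ is a union of blocks. This means that $HgK=Hg$, or equivalently that $gKg^{-1}\subset H$. If this holds for some $(g,K)$, then $H\notin\mathcal{F}$, since $\mathcal{F}$ is closed under conjugation and passage to subgroups. Conversely, if $H\notin\mathcal{F}$, it holds for $(g,K)=(1,H)$.
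\end{proof}

\begin{Thm}\label{Thm-main}
Let $n\geq3$. There is a smooth projective variety $V$ of dimension $n$ and an injective homomorphism $\rho:G\rightarrow\Aut\cD(V)$ such that, for every subgroup $H\subset G$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $H$ belongs to $\mathcal{F}$.
\item[(ii)] $\rho(H)$ fixes a point of $\Stab(V)$.
\item[(iii)] $\rho(H)$ fixes a point of $\Stab(V)/\CC$.
\end{itemize}
\end{Thm}
\begin{proof}
Let $Y$ be the admissible threefold that Proposition \ref{Prop-realise} gives for the above partition of $\Sigma$. Let $X$ be a projective small resolution, and let $X'$ be the small resolution defined by the invariant orientation. Choose an abelian variety $B$ of dimension $n-3$, put $V=X\times B$, and define $\rho$ as in \S\ref{SS-crit}. It is injective because $G$ acts freely on $Y$.

Apply Theorem \ref{Thm-crit} to the action of $H$ on $X'$. It shows that (ii) holds if and only if $\sum_{h\in H}d_{hs}$ is nonzero on $\Cl(Y)$ for every $s\in\Sigma$. Since $d(\Cl(Y))=M$, this is equivalent to (i) by Lemma \ref{Lem-comb}. Conditions (ii) and (iii) are equivalent by Lemma \ref{Lem-C}.
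\end{proof}

\end{document}
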